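\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\,\mathrm{dvol}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
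\DeclareMathOperator{\curl}{curl}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Conditional energetic stability of relativistic boson stars under perturbations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a nonlinear stability theory for boson stars in general relativity in which the perturbations have no symmetry. A star of any compactness which satisfies the classical energy criterion for radial stability is shown to be a strict local minimiser of the ADM energy $M$ at fixed charge $Q$. The competitors are maximal initial data in harmonic coordinates, and the excess energy is comparable with the square of their distance from the orbit of the star in the energy space.

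Conservation of $M$ and $Q$ then yields orbital stability for as long as the solution exists in this gauge and its spatial metric stays between $\Lambda^{-1}$ and $\Lambda$ times the Euclidean metric. The number $\Lambda$ is arbitrary, and no bound on derivatives or curvature is assumed. We verify the radial criterion for the stars of small mass which emerge from the ground state of the Choquard equation.
\end{abstract}

\section{Introduction}

\subsection{Variational formulation of the gravitational problem}

\subsubsection{The Einstein-Klein-Gordon equations}

We consider a complex scalar field $\phi$ coupled to a Lorentzian metric $\mathbf g$ on $\R\times\R^3$. In dimensionless variables the field equations are
\begin{equation}
\Ric(\mathbf g)=2\re(\mathrm d\phi\otimes \mathrm d\bar\phi)+V(|\phi|^2)\mathbf g,\qquad
\Box_{\mathbf g}\phi=V'(|\phi|^2)\phi. \label{EKG}
\end{equation}
Throughout the paper the potential $V\in C^\infty[0,\infty)$ satisfies
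\begin{equation}
V(0)=0,\qquad V'(0)=1,\qquad 0\le V(t)\le C(1+t^3). \label{V}
\end{equation}
The usual examples are $t$, $t+ct^2$ and $t(1-ct)^2$ with $c>0$ (`mini', `massive' and `solitonic' stars).

By a \emph{boson star} we mean a smooth solution of \eqref{EKG} of the form
$$
\mathbf g=-N(r)^2\mathrm dt^2+g_*,\qquad g_*=\frac{\mathrm dr^2}{\mu(r)}+r^2\Omega,\qquad \phi=\e^{\ii\omega t}u(r).
$$
Here $\Omega$ is the round metric on $S^2$, $\omega\in(0,1)$, the functions $N$ and $\mu$ are positive with $N\to1$ as $r\to\infty$, and $u\not\equiv0$ is real, with $u$ and $u_r$ decaying exponentially. In terms of $\sigma=N/\sqrt\mu$ and $P=\omega u/N$ the equations become
\begin{align}
(r\mu)_r&=1-r^2(\mu u_r^2+P^2+V), \label{static1}\\
\sigma_r&=r\sigma(u_r^2+P^2/\mu), \label{static2}\\
(r^2\sigma\mu u_r)_r&=r^2\sigma(V'-\omega^2/N^2)u. \label{static3}
\end{align}
(When written without an argument, $V$, $V'$ and $V''$ are evaluated at $u^2$.) Such solutions were computed by Kaup \cite{Kaup} and Ruffini \& Bonazzola \cite{RB}, and their existence for $V(t)=t$ was proved by Bizo\'n \& Wasserman \cite{BW}. They are a standard model of compact objects without horizons (see Liebling \& Palenzuela \cite{LP}).

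\subsubsection{Initial data and conserved quantities}

A solution of \eqref{EKG} induces on each spacelike slice a metric $g$, a second fundamental form $k$, the field $\phi$ and its future normal derivative $\Pi$. We use maximal slices with harmonic spatial coordinates (cf.\ Andersson \& Moncrief \cite{AM}). The Euclidean metric is denoted by $I$, the scalar curvature of $g$ by $R$, and
$$\rho=|\Pi|^2+|\nabla\phi|_g^2+V(|\phi|^2).$$

\begin{definition}\label{admissible}
A smooth data set $D=(g,k,\phi,\Pi)$ on $\R^3$ is \underline{admissible} if
\begin{equation}
\tr_gk=0,\qquad \Delta_gx^i=0\quad(i=1,2,3),\qquad R=|k|_g^2+2\rho, \label{constraint}
\end{equation}
if $k,\Pi\in L^2$ and $\phi\in H^1$, and if $|g-I|+|x||\partial g|=O(|x|^{-\vartheta})$ at infinity for some $\vartheta>\frac12$. It is \underline{$\Lambda$-admissible} if in addition
\begin{equation}
\Lambda^{-1}I\le g\le\Lambda I. \label{Lambda}
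\end{equation}
\end{definition}

The first two equations in \eqref{constraint} fix the gauge, and the third is the Hamiltonian constraint; the momentum constraint is not needed. The ADM energy and the charge
$$
M=\frac1{16\pi}\lim_{L\to\infty}\int_{|x|=L}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{|x|}\dd S,\qquad
Q=\frac1{4\pi}\int_{\R^3}\im(\bar\phi\Pi)\vol_g
$$
are the conserved quantities associated with translations in time and rotations of the phase. A boson star has global harmonic coordinates (Lemma \ref{coordinates}), in which $(g_*,0,u,\ii P)$ is admissible. We always use these coordinates, and write $M_*$, $Q_*$ for the energy and charge of the star.

\subsubsection{Radial stability}

The star is a critical point of $M-\omega Q$ subject to the Hamiltonian constraint. A spherically symmetric perturbation can be written as
$$
g=(1+\eps A)^2\frac{\mathrm dr^2}{\mu}+r^2\Omega,\qquad\phi=u+\eps v,\qquad\Pi=\ii P+\eps p,
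$$
where $A(r)$ is real and $v(r)$, $p(r)$ are complex. To first order in $\eps$ it satisfies the constraint and preserves the charge if
\begin{gather}
(r\mu A)_r+r^2\mu u_r^2A=r^2(\mu u_r\re v_r+P\im p+V'u\re v), \label{rad1}\\
\int_0^\infty(P\re v+u\im p+uPA)\frac{r^2\dd r}{\sqrt\mu}=0. \label{rad2}
\end{gather}
The second variation of $M-\omega Q$ is then a positive multiple of
\begin{align}
F_{\rm rad}(A,v,p)=\int_0^\infty\sigma\Big\{&r^2\mu|v_r|^2+r^2\Big|p-\frac{\ii\omega v}N\Big|^2
+r^2\Big(V'-\frac{\omega^2}{N^2}\Big)(|v|^2+2uA\re v)\nonumber\\
&+2r^2V''u^2(\re v)^2-2r^2\mu u_rA\re v_r-(1+r^2P^2-r^2V)A^2\Big\}\dd r \label{Frad}
\end{align}
(see Proposition \ref{l0}). This form vanishes at the infinitesimal phase rotation $(0,\ii u,-P)$.

\begin{definition}\label{radially stable}
A boson star is \underline{radially stable} if $F_{\rm rad}(A,v,p)>0$ for every solution of \eqref{rad1}, \eqref{rad2} with $A,rv,rv_r,rp\in L^2(0,\infty)$ which is not a real multiple of $(0,\ii u,-P)$.
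\end{definition}

This is the energy criterion for radial pulsations. These pulsations were studied by Lee \& Pang \cite{LeePang} and Gleiser \& Watkins \cite{GWat}, whose partly numerical work indicates that nodeless mini stars are radially stable up to the first maximum of the mass.

Whether such a star is stable once the symmetry is dropped has been studied by computation. Yoshida, Eriguchi \& Futamase \cite{YEF} calculated nonradial modes, and many three-dimensional evolutions are reviewed by Liebling \& Palenzuela \cite{LP}. The answer is least clear for very compact stars. Keir \cite{Keir} showed that linear waves decay at best logarithmically in the presence of stably trapped light rays, which suggests a nonlinear instability, and Cunha \emph{et al.} \cite{CHRS} reported such an instability for rotating stars. On the other hand Marks \emph{et al.} \cite{MSES} and Marks \cite{Marks} found no instability in evolutions of radially stable spherical stars, including stars with light rings or with positive binding energy.

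Orbital stability has been proved for models with Newtonian gravity (Cazenave \& Lions \cite{CL}, Fr\"ohlich, Jonsson \& Lenzmann \cite{FJL}, Ch\'avez Nambo \& Sarbach \cite{CS}). In general relativity the closest variational results concern the vacuum. Choquet-Bruhat \& Marsden \cite{CBM} proved that flat space is a local minimiser of the mass, and An \& Huang \cite{AH} proved the same for static vacuum metrics with coercive second variation. Both results hold in a small neighbourhood in a weighted norm which controls higher derivatives. Such neighbourhoods are not suited to the evolution problem, because outgoing radiation makes weighted norms grow. We know of no earlier nonlinear stability theorem for boson stars as solutions of \eqref{EKG} outside spherical symmetry.

\subsubsection{Functional-analytic framework}

Let $\dot H^1$ be the space of symmetric matrix fields $h\in L^6(\R^3)$ with $\partial h\in L^2(\R^3)$. The energy space is the real Hilbert space
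$$
\XX=\dot H^1\times H^1(\R^3,\mathbb C)\times L^2(\R^3,\mathbb C),\qquad
\|(h,v,p)\|^2=\|\partial h\|_{L^2}^2+\|v\|_{H^1}^2+\|p\|_{L^2}^2 .
$$
The star is represented by $z_*=(g_*-I,u,\ii P)\in\XX$, and its orbit is
$$
\OO=\{(g_*-I,\e^{\ii\theta}u,\ii\e^{\ii\theta}P)(\cdot-x_0):x_0\in\R^3,\ \theta\in\R\}.
$$
The tangent space $\TT$ to $\OO$ at $z_*$ is spanned by $\partial_1z_*$, $\partial_2z_*$, $\partial_3z_*$ and $(0,\ii u,-P)$. For an admissible data set we put
$$
\dist(D,\OO)^2=\|k\|_{L^2}^2+\inf_{z\in\OO}\|(g-I,\phi,\Pi)-z\|^2 .
$$

\subsection{Heuristics}

The scaling $\omega^2=1-\eps^2$, $u(r)=\eps^2f(\eps r)$ formally reduces \eqref{static1}--\eqref{static3} to the Choquard equation
\begin{equation}
-\Delta f+f=2Uf,\qquad U=(-\Delta)^{-1}f^2, \label{Choquard}
\end{equation}
as $\eps\downarrow0$. Part (i) of the next lemma is due to Lieb \cite{Lieb} and part (ii) to Lenzmann \cite{Lenzmann}.

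\begin{lemma}\label{LL}\quad
\begin{itemize}
\item[(i)] Equation \eqref{Choquard} has a unique positive radial solution $f_0\in H^1(\R^3)$. It is smooth, decays exponentially and minimises $\int(|\nabla f|^2-f^2(-\Delta)^{-1}f^2)$ among functions with the same $L^2$-norm.
\item[(ii)] Define $U_0=(-\Delta)^{-1}f_0^2$, $L_-=-\Delta+1-2U_0$ and $L_+v=L_-v-4f_0(-\Delta)^{-1}(f_0v)$. The kernel of $L_+$ contains no non-zero radial function.
\end{itemize}
\end{lemma}

In Schr\"odinger equations of this kind there is a simple reason why the radial perturbations are the most dangerous (cf.\ Weinstein \cite{Weinstein}). For a fixed radial profile the second variation increases with the degree $\ell$ of the spherical harmonic, and translations provide a null vector for $\ell=1$. A second non-positive direction for $\ell=1$ would give two negative directions for $\ell=0$, and the single constraint of fixed charge cannot remove both.

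Two obstacles arise in general relativity. A profile which satisfies the linearised constraint for one value of $\ell$ does not in general satisfy it for another. Moreover, the problem is quasilinear and $\dot H^1$ is not embedded in $L^\infty$. A metric which is close to $g_*$ in energy may differ from it greatly on a small set, where the second variation gives no information.

\subsection{The main results}

\begin{theorem}\label{main}
Consider a radially stable boson star and fix $\Lambda>1$. There are positive constants $\delta_0$, $C_0$, $C_1$ such that every $\Lambda$-admissible data set $D$ with $\dist(D,\OO)<\delta_0$ satisfies
\begin{equation}
C_1^{-1}\dist(D,\OO)^2\le M-M_*-\omega(Q-Q_*)+C_0(Q-Q_*)^2\le C_1\dist(D,\OO)^2. \label{coercive}
\end{equation}
In particular, if $Q=Q_*$ then $M\ge M_*$, with equality only for translations and phase rotations of the star.
\end{theorem}

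The star is not assumed to be weakly relativistic. For any particular star the hypothesis is the one-dimensional condition in Definition \ref{radially stable}. We verify it near the Newtonian limit, and make no attempt to do so for strongly relativistic stars.

\begin{proposition}\label{small}
For each potential satisfying \eqref{V} and each sufficiently small $\eps>0$ there is a radially stable boson star with $\omega^2=1-\eps^2$ and $u(r)=\eps^2f_\eps(\eps r)$, where $f_\eps\to f_0$ in $H^2(\R^3)$ as $\eps\downarrow0$.
\end{proposition}

The second of the obstacles described above is dealt with in Section \ref{setting}. The usual Lagrangian (Regge \& Teitelboim \cite{RT}) has the lapse $N$ as the multiplier of the constraint, and its principal part is indefinite. We let the multiplier depend on the unknown metric, replacing $N$ by
$$
N\,\frac{\sum_i|\nabla x^i|_g}{\sum_i|\nabla x^i|_{g_*}}.
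$$
The level-set identity of Stern \cite{Stern} then converts $M-\omega Q$ into a first-order functional whose principal part is positive definite at \emph{every} metric. Bray \emph{et al.} \cite{BKKS} used this identity, together with the Gauss-Bonnet theorem, to bound the mass from below. We need an exact formula with a variable weight, and obtain it by writing the Gauss curvature as a divergence.

The first obstacle is removed in Section \ref{second}, where we find a gauge in which the linearised constraint does not depend on $\ell$. Theorem \ref{main} follows in Section \ref{minimisation} from a lower semicontinuity argument, and Proposition \ref{small} is proved in the appendix.

\subsection{Conditional energetic stability}

The middle term in \eqref{coercive} is conserved and serves as a Lyapunov function, as in the theory of Grillakis, Shatah \& Strauss \cite{GSS}. No global existence theorem for \eqref{EKG} near a boson star is available without symmetry. We therefore separate stability from well-posedness in the way which is customary for water waves (Mielke \cite{Mielke}, Groves \& Wahl\'en \cite{GW}), and state the result for any continuous family of data sets obeying the two conservation laws.

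\begin{theorem}\label{stability}
Consider a radially stable boson star, for example one of those in Proposition \ref{small}, and fix $\Lambda>1$. There are $\delta,C>0$ with the following property. Let $0<T\le\infty$ and let $D(t)$, $t\in[0,T)$, be $\Lambda$-admissible data sets such that $t\mapsto((g-I,\phi,\Pi),k)$ is continuous with values in $\XX\times L^2$ and $M$, $Q$ do not depend on $t$. Then
$$
\dist(D(0),\OO)<\delta\qquad\Longrightarrow\qquad\sup_{0\le t<T}\dist(D(t),\OO)\le C\dist(D(0),\OO).
$$
\end{theorem}

The constants depend only on the star and $\Lambda$. The theorem is conditional in two respects: the solution is assumed to exist in the maximal harmonic gauge, and it is assumed to satisfy \eqref{Lambda}. The latter condition is invariant under scaling and involves neither smallness nor a modulus of continuity. Some condition of this kind is to be expected, since a concentrated perturbation of small energy may form a black hole inside the star. We do not prove that \eqref{Lambda} persists, nor that perturbations decay.

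The theorem restricts the form which any instability, including one caused by light rings, can take. If a sequence of solutions in this gauge starts at distances from $\OO$ tending to zero and reaches a fixed positive distance, then $\sup_t(\|g\|_{L^\infty}+\|g^{-1}\|_{L^\infty})$ must tend to infinity along the sequence.

\section{The functional-analytic setting}\label{setting}

From now on a boson star is fixed. By increasing $\Lambda$ we may assume that $g_*$ satisfies \eqref{Lambda}. Constants may depend on the star and on $\Lambda$, and $\sqrt g$ stands for $\sqrt{\det g}$.

\subsection{Harmonic coordinates for the star}

Let $s$ be the distance from the centre, so that $g_*=\mathrm ds^2+r(s)^2\Omega$. Except in $V'$ and $V''$, a prime on a radial function denotes $\mathrm d/\mathrm ds$. According to \eqref{static1}--\eqref{static3}, the functions $u$, $\sigma-1$ and $\mu-1+2M_*/r$ decay exponentially with all their derivatives. Hence $r'=\sqrt\mu$, $r/s$ and $N$ are bounded above and below by positive constants, while $rr''$ and $r^2N'$ are bounded.

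\begin{lemma}\label{coordinates}\quad
\begin{itemize}
\item[(i)] There is a function $X(s)$ such that $x=X(s)n$, $n\in S^2$, defines a global smooth chart with $\Delta_{g_*}x^i=0$. In this chart $\partial^j(g_*-I)$ and $\partial^j(N-1)$ are $O(|x|^{-1-j})$ for each $j\ge0$.
\item[(ii)] A function which is $g_*$-harmonic in $\R^3\setminus\{0\}$ and bounded by a multiple of $1+|x|^{1/2}$ is constant.
\end{itemize}
\end{lemma}
{\bf Proof.} (i) The functions $x^i$ are harmonic if $(r^2X')'=2X$. This equation has a solution asymptotic to $s$ as $s\downarrow0$, and $X,X'>0$ for $s>0$. The singularities of $x^i$ at the centre are removable, and their differentials there are independent.

For the Schwarzschild metric, with $r=\varrho(1+M_*/2\varrho)^2$, the equation has the solutions $\varrho^2/(\varrho+\frac12M_*)$ and $1/(\varrho(\varrho+\frac12M_*))$. By variation of constants $X$ differs from a linear combination of these by a function which decays exponentially with its derivatives. The first coefficient is positive because $X$ increases. After multiplying $X$ by a constant we have $\partial_r^j(X-r)=O(r^{-j})$ for $j\ge0$, which gives the stated decay.

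(ii) The singularity at the origin is removable. The coefficient $c(s)$ of a spherical harmonic of degree $\ell$ is bounded near zero and satisfies $(r^2c')'=\lambda c$, where $\lambda=\ell(\ell+1)$. It is constant if $\ell=0$. If $\ell\ge1$ and $c\not\equiv0$ we may assume that $c\sim s^\ell$ at zero, so that $c>0$ for $s>0$. The identity $(r^2(c'X-cX'))'=(\lambda-2)cX$ shows that $c/X$ is non-decreasing, contrary to the growth hypothesis.\qed

\subsection{A first-order formula for the energy}

For an arbitrary metric on $\R^3$ define
$$
a(g)=\frac13\sum_{i=1}^3|\nabla x^i|_g,\qquad
\fA(g,\partial g)=\frac{\sqrt g}3\sum_{i=1}^3\frac{|\nabla^2x^i|_g^2}{|\nabla x^i|_g},\qquad
\fB(g,\partial g)=\frac{\sqrt g}3\sum_{i=1}^3\frac{(\Delta_gx^i)^2}{|\nabla x^i|_g}.
$$
Since $|\nabla x^i|_g^2=g^{ii}$ and $\nabla^2_{jl}x^i=-\Gamma^i_{jl}$, the quantities $\fA$ and $\fB$ are quadratic forms in $\partial g$ whose coefficients, like $a$, are smooth functions of the matrix $g$. The Christoffel symbols determine $\partial g$, so that $\fA(g,\cdot)$ is positive definite, uniformly over \eqref{Lambda}.

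\begin{lemma}\label{identity}
There is a vector $Z(g,\partial g)$, linear in $\partial g$ with coefficients depending smoothly on $g$, such that
\begin{equation}
a(g)R\sqrt g=-\fA+\fB+\partial_jZ^j \label{aR}
\end{equation}
for every metric. Furthermore $Z^i(I,\partial h)-(\partial_jh_{ij}-\partial_ih_{jj})$ is the Euclidean curl of a linear function of $h$.
\end{lemma}
{\bf Proof.} Let $f=x^3$ and $\nu=\nabla f/|\nabla f|$, and denote the second fundamental form, mean curvature and Gauss curvature of the level sets of $f$ by $\mathrm{II}$, $H$ and $K_\Sigma$. The Bochner formula, the Gauss equation and the relation $|\nabla f|\mathrm{II}=\nabla^2f|_{\nu^\perp}$ give
\begin{align*}
|\nabla f|\Delta|\nabla f|&=|\nabla^2f|^2-|\nabla|\nabla f||^2+\Ric(\nabla f,\nabla f)+\langle\nabla f,\nabla\Delta f\rangle,\\
2\Ric(\nu,\nu)&=R-2K_\Sigma+H^2-|\mathrm{II}|^2,\\
|\nabla f|^2(H^2-|\mathrm{II}|^2)&=(\Delta f)^2-2\Delta f\,\nabla^2f(\nu,\nu)-|\nabla^2f|^2+2|\nabla|\nabla f||^2 .
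\end{align*}
Combining them, one obtains Stern's identity for a function which need not be harmonic (cf.\ Stern \cite{Stern}, Hirsch, Kazaras \& Khuri \cite{HKK}):
$$
|\nabla f|R=\frac{(\Delta f)^2-|\nabla^2f|^2}{|\nabla f|}+2\Div_g\big(\nabla|\nabla f|-(\Delta f)\nu\big)+2|\nabla f|K_\Sigma .
$$

Apply the Gram-Schmidt process to $\nabla x^3,\nabla x^1,\nabla x^2$ to obtain an orthonormal frame $\nu,e_1,e_2$, and set $\Theta_j=\langle\nabla_{\partial_j}e_1,e_2\rangle$. The frame is a smooth function of $g$, so that $\Theta$ is linear in $\partial g$. On each level set $\mathrm d\Theta$ is $-K_\Sigma$ times the area form $|\nabla f|\sqrt g\,\mathrm dx^1\wedge\mathrm dx^2$, that is
$$|\nabla f|K_\Sigma\sqrt g=\partial_2\Theta_1-\partial_1\Theta_2.$$
The last two terms in Stern's identity, multiplied by $\sqrt g$, are therefore the coordinate divergence of
$$
Z_{(3)}=2\sqrt g\big(\nabla|\nabla f|-(\Delta f)\nu\big)+2(-\Theta_2,\Theta_1,0).
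$$
For $g=I+h$ we have, to first order in $h$,
\begin{gather*}
|\nabla f|=1-\tfrac12h_{33},\qquad\Delta f=\tfrac12\partial_3h_{jj}-\partial_jh_{j3},\\
\Theta_1=-\tfrac12\partial_2h_{11},\qquad\Theta_2=\tfrac12\partial_1h_{22}-\partial_2h_{12},
\end{gather*}
whence
$$
Z^i_{(3)}(I,\partial h)=\partial_jh_{ij}-\partial_ih_{jj}+\big(\curl(-h_{23},h_{13},h_{12})\big)^i .
$$
We take $Z$ to be the average of $Z_{(3)}$ and the two vectors obtained by permuting the coordinates cyclically.\qed

Put $w=N/a(g_*)$. This function is bounded above and below by positive constants, and $w-1=O(|x|^{-1})$, $\partial w=O(|x|^{-2})$. For $z=(h,v,p)\in\XX$ we write
\begin{equation}
g=g_*+h,\qquad\phi=u+v,\qquad\Pi=\ii P+p \label{z}
\end{equation}
and, provided that $g$ satisfies \eqref{Lambda}, define
$$
\EE(z)=\int_{\R^3}\Big\{w\fA(g,\partial g)+\partial_jw\,Z^j(g,\partial g)+2wa(g)\rho\sqrt g-4\omega\im(\bar\phi\Pi)\sqrt g\Big\}\dd x .
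$$

\begin{corollary}\label{energy}
Every $\Lambda$-admissible data set satisfies
$$16\pi(M-\omega Q)=\EE(z)+\int_{\R^3}wa(g)|k|_g^2\vol_g .$$
\end{corollary}
{\bf Proof.} Multiply \eqref{aR} by $w$ and integrate over $\{|x|<L\}$, using $\fB=0$ and $R=|k|_g^2+2\rho$. All volume integrals converge absolutely as $L\to\infty$. On the boundary $wZ(g,\partial g)$ differs from $Z(I,\partial g)$ by $O(L^{-1-2\vartheta}+L^{-2-\vartheta})=o(L^{-2})$. A curl has no flux through a sphere, so that the boundary term tends to $16\pi M$.\qed

\subsection{Expansion of the functionals}

Write $Jz=(\partial h,\partial v,p-\ii\omega v/N,v)$, so that $\|Jz\|_{L^2}$ is equivalent to $\|z\|$, and introduce the quadratic form
$$
\fP(x,g,Jz)=w\fA(g,\partial h)+2wa(g)\sqrt g\,\big(|\nabla v|_g^2+|p-\ii\omega v/N|^2\big)+2(1-\omega^2)|v|^2 .
$$
It satisfies
\begin{equation}
c|Jz|^2\le\fP(x,g,Jz)\le C|Jz|^2 \label{P}
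\end{equation}
for all $x$ and all $g$ obeying \eqref{Lambda}. The point of the next lemma is that $\fP$ is evaluated at $g$ rather than $g_*$; the remainder is then cubic in the energy norm.

\begin{lemma}\label{Taylor}
There are a bounded linear functional $\EE_1$ and a bounded, weakly sequentially continuous quadratic form $\RR$ on $\XX$ such that
$$
\EE(z)=\EE(0)+\EE_1(z)+\int_{\R^3}\fP(x,g,Jz)\dd x+\RR(z)+O(\|z\|^3)
$$
for all $z$ with $\|z\|\le1$ for which \eqref{Lambda} holds.
\end{lemma}
{\bf Proof.} Let $m=(1+|x|)^{-2}$, so that $\partial w$, $\partial g_*$, $u$, $\partial u$ and $P$ are $O(m)$. It follows from \eqref{V} that
$$
V(|u+v|^2)=V+2V'u\re v+V'|v|^2+2V''u^2(\re v)^2+O(|v|^3+|v|^6).
$$
Apart from this error, whose integral is $O(\|z\|^3)$, the integrand of $\EE$ is a finite sum of terms $c(x,g)\Phi_j$ with $j\in\{0,1,2\}$. Here $\Phi_j$ is a homogeneous polynomial of degree $j$ in $Jz$ whose coefficients are $O(m^{2-j})$. The functions $c$ and their derivatives with respect to $g$ are bounded, uniformly in $x$, on the convex set \eqref{Lambda}.

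For $j=0$ and $j=1$ expand $c(x,g_*+h)$ to second and first order in $h$ respectively. The terms with $j=2$ which do not contain the last component $v$ of $Jz$ are the first two terms of $\fP$, and we leave them unchanged. In the remaining terms with $j=2$ replace $g$ by $g_*$. Because $wa(g_*)=N$ and
\begin{equation}
N|p|^2-2\omega\im(\bar vp)=N|p-\ii\omega v/N|^2-\omega^2|v|^2/N, \label{square}
\end{equation}
their sum becomes
$$2\sqrt{g_*}\,\big\{(NV'-\omega^2/N)|v|^2+2NV''u^2(\re v)^2\big\}.$$
This is $2(1-\omega^2)|v|^2$ plus a quadratic form in $v$ whose coefficients vanish at infinity.

The errors made in these steps are bounded by a multiple of
\begin{align*}
\int\big(m^2|h|^3&+m|h|^2|Jz|+|h||v||Jz|\big)\dd x\\
&\le\|m^2\|_{L^2}\|h\|_{L^6}^3+\big(\|m\|_{L^6}\|h\|_{L^6}^2+\|h\|_{L^6}\|v\|_{L^3}\big)\|Jz\|_{L^2}\le C\|z\|^3 .
\end{align*}
The linear terms are $O(m^2|h|+m|Jz|)$ and define a bounded functional. The quadratic terms not included in $\fP$ are of the types $(mh)(mh)$ and $(mh)Jz$ with bounded coefficients, or are quadratic in $v$ with coefficients vanishing at infinity. They are weakly sequentially continuous by Rellich's theorem; note that $h\mapsto mh$ is compact from $\dot H^1$ to $L^2$ since $m\in L^3$.\qed

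We now relate $\EE$ to the usual Lagrangian
$$
\LL(z)=-\int_{\R^3}N(R-2\rho)\vol_g-16\pi\omega Q,
$$
which is defined for small $z\in C_0^\infty$. Its first variation at zero vanishes: the Euler-Lagrange equations for $\Pi$, $\phi$ and $g$ are respectively $P=\omega u/N$, equation \eqref{static3} and the spatial Einstein equations
$$N\Ric(g_*)-\nabla^2N+(\Delta N)g_*=2N(\mathrm du\otimes\mathrm du+P^2g_*).$$
Let $F(z)$ be the coefficient of $\eps^2$ in $\LL(\eps z)$; we use the same letter for a quadratic form and its symmetric bilinear form.

Denote the linearisations at the star of $R-2\rho$, $(\Delta_gx^i)_{i=1}^3$ and $Q$ by $\CC z$, $\Gamma h$ and $Q_1z$. The maps $\Gamma:\dot H^1\to L^2$ and $Q_1:\XX\to\R$ are bounded. An integration by parts and Hardy's inequality show that $\langle\CC z,n\rangle=\int n\,\CC z\vol_{g_*}$ extends to a bounded pairing between $z\in\XX$ and scalar functions $n$ of class $\dot H^1$. We can therefore define the closed subspace
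$$\NN=\{z\in\XX:\CC z=0,\ \Gamma h=0,\ Q_1z=0\}.$$

\begin{lemma}\label{EF}
The functional $\EE_1$ vanishes, and $F$ extends to a bounded form on $\XX$ with
$$F(z)=\int_{\R^3}\fP(x,g_*,Jz)\dd x+\RR(z),\qquad z\in\NN.$$
\end{lemma}
{\bf Proof.} For small $z\in C_0^\infty$ equation \eqref{aR} implies that
$$
\EE(z)-\EE(0)=\LL(z)-\LL(0)+\int w\fB\dd x-\int w\big(a(g)-a(g_*)\big)(R-2\rho)\vol_g .
$$
Both integrals vanish to second order at $z=0$, so that $\EE_1=0$ by density. Equating quadratic terms gives
$$
\int\fP(x,g_*,Jz)\dd x+\RR(z)=F(z)+\frac13\sum_i\int\frac{w\,((\Gamma h)^i)^2}{|\nabla x^i|_{g_*}}\vol_{g_*}-\big\langle\CC z,w\,\mathrm da[g_*](h)\big\rangle .
$$
Every term other than $F$ is bounded on $\XX$, and the last two vanish on $\NN$.\qed

The final result of this section allows us to pass to the limit in the side conditions.

\begin{lemma}\label{side}
Suppose that $D$ is $\Lambda$-admissible with $\|z\|\le1$. Then $Q-Q_*=Q_1z+O(\|z\|^2)$, and for each $\psi\in C_0^\infty(\R^3)$
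$$
|\langle\CC z,\psi\rangle|+\Big|\int\psi\,\Gamma h\vol_{g_*}\Big|\le C_\psi(\|z\|^2+\|k\|_{L^2}^2).
$$
\end{lemma}
{\bf Proof.} Set $\tilde\psi=\psi/a(g_*)$. Equations \eqref{constraint} and \eqref{aR} show that
\begin{gather*}
\int\big\{\tilde\psi(\fB-\fA)-\partial_j\tilde\psi\,Z^j-2\tilde\psi a(g)\rho\sqrt g\big\}\dd x=\int\tilde\psi a(g)|k|_g^2\vol_g,\\
\int\partial_j\psi\,g^{ij}\sqrt g\dd x=0 .
\end{gather*}
The left-hand sides vanish at the star, and their linear parts are $\langle\CC z,\psi\rangle$ and $-\int\psi(\Gamma h)^i\vol_{g_*}$. Expand them and $Q$ to first order as in the proof of Lemma \ref{Taylor}. The errors are bounded by multiples of $\int(m^2|h|^2+|Jz|^2+|v|^6)\dd x\le C\|z\|^2$.\qed

\section{The second variation}\label{second}

This section is devoted to the following result.

\begin{theorem}\label{positive}
Suppose that the star is radially stable. Then $F(z)\ge0$ for all $z\in\NN$, and equality implies that $z\in\TT$.
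\end{theorem}

For a vector field $\zeta$ write $L_\zeta z_*=(L_\zeta g_*,\zeta u,\ii\zeta P)$, where $L$ is the Lie derivative. If $\zeta\in C_0^\infty$, the derivative of $\LL$ along the flow of $\zeta$ is $\int(\zeta N)(R-2\rho)\vol_g$. Linearising this statement at the star, and using the covariance of $R-2\rho$, one finds that
\begin{equation}
2F(z,L_\zeta z_*)=\langle\CC z,\zeta N\rangle,\qquad\CC L_\zeta z_*=0,\qquad z\in\XX,\ \zeta\in C_0^\infty(\R^3). \label{gauge}
\end{equation}

\subsection{Separation of variables}

In this section $\nabla$, $\Div$ and $\Delta$ without subscripts refer to $\Omega$, and ${}^\circ$ denotes the symmetric trace-free part. Let $Y$ run through a real orthonormal basis of spherical harmonics, with $-\Delta Y=\lambda Y$ and $\lambda=\ell(\ell+1)$. Recall that
\begin{equation}
\int_{S^2}|\nabla Y|^2=\lambda,\qquad\int_{S^2}|(\nabla^2Y)^\circ|^2=\int_{S^2}|(\nabla\nabla^\perp Y)^\circ|^2=\tfrac12\lambda(\lambda-2), \label{Y}
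\end{equation}
where $\nabla^\perp Y$ is $\nabla Y$ rotated through a right angle.

Following Regge \& Wheeler \cite{RW} we decompose $\XX$ into \emph{polar sectors}, with elements
\begin{equation}
z=\Big(2AY\mathrm ds^2+2r^2b\,\mathrm ds\,\mathrm dY+2r^2\big(KY\Omega+G(\nabla^2Y)^\circ\big),\ vY,\ pY\Big), \label{polar}
\end{equation}
and \emph{axial sectors} ($\ell\ge1$), with elements
\begin{equation}
z=\Big(2r^2b\,\mathrm ds\,\Omega(\nabla^\perp Y,\cdot)+r^2G\,L_{\nabla^\perp Y}\Omega,\ 0,\ 0\Big). \label{axial}
\end{equation}
The coefficients are functions of $s$; we put $b=0$ for $\ell=0$ and $G=0$ for $\ell\le1$. The norm of $\XX$, the form $F$ and the subspace $\NN$ are invariant under $O(3)$. By Schur's lemma distinct sectors are orthogonal for both the inner product and $F$. The projections onto them are weighted averages over $O(3)$, and so preserve both $\NN$ and the dense subspace $C_0^\infty(\R^3\setminus\{0\})$. It suffices to prove Theorem \ref{positive} in each sector.

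Introduce the following Hilbert spaces of functions of $s\in(0,\infty)$, with their natural norms:
\begin{gather*}
\DD=\{\xi:\xi',\xi/r\in L^2\},\qquad\KK=\{\eta:\eta,r\eta'\in L^2\},\\
\YY=\{y=(A,K,B,v,p):A,K,rK',rB,rv,rv',rp\in L^2\}.
\end{gather*}
Smooth functions with compact support in $(0,\infty)$ are dense in each of them, and
\begin{equation}
|\xi(s)|\le Cs^{1/2}\|\xi\|_\DD,\qquad r|\eta(s)|\le Cs^{1/2}\|\eta\|_\KK . \label{growth}
\end{equation}
For $z\in\XX$ Hardy's inequality shows that $A$, $rb$, $K$, $G\in\KK$.

If $\zeta=\xi(s)Y\partial_s+\eta(s)\nabla Y$, then $L_\zeta z_*$ has the form \eqref{polar} with
\begin{equation}
A=\xi',\quad b=\eta'+\frac\xi{r^2},\quad K=\frac{r'}r\xi-\frac\lambda2\eta,\quad G=\eta,\quad v=\xi u',\quad p=\ii\xi P' \label{Lie}
\end{equation}
(subject to the above conventions for $\ell\le1$). In particular, subtracting $L_{G\nabla Y}z_*$ from \eqref{polar} removes $G$. We record the result by means of its \emph{profile}
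$$
y=\big(A,\ K+\tfrac12\lambda G,\ \tfrac12\lambda(b-G'),\ v,\ p\big),
$$
so that $B=\frac12\lambda b$ when $G=0$. The map $z\mapsto y$ is bounded from each polar sector to $\YY$.

We next define two objects which do not depend on $\ell$. Put
$$
W(\phi,\Pi)=N\big(|\Pi|^2+V(|\phi|^2)\big)-2\omega\im(\bar\phi\Pi),\qquad E_\eps=\frac{r'}r+\eps(K'+B)-2\eps^2BK,
$$
and let $F_0(y)$ be the integral over $s\in(0,\infty)$ of the coefficient of $\eps^2$ in
\begin{equation}
r^2\e^{2\eps K}\left\{\frac{N|u'+\eps v'-2\eps^2Bv|^2-NE_\eps^2-2N'E_\eps}{1+\eps A}+(1+\eps A)W(u+\eps v,\ii P+\eps p)\right\}. \label{F0}
\end{equation}
With $S=K'+B-r'A/r$, set
\begin{equation}
\CC_0y=-\frac{2K}{r^2}-2S'-\frac{6r'}rS+2\Big(\frac{r'}r\Big)'A-2\big(u'\re v'-u'^2A+P\im p+V'u\re v\big). \label{C0}
\end{equation}
For $\ell\ge1$ define
\begin{align}
F_\ell(y)&=F_0(y)+\lambda\int_0^\infty N(|v|^2-AK)\dd s+\Big(1-\frac2\lambda\Big)\int_0^\infty Nr^2B^2\dd s, \label{Fl}\\
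\CC_\ell y&=\CC_0y+\lambda\,\frac{A+K}{r^2}. \label{Cl}
\end{align}
The integrand of $F_0$ is a quadratic form with bounded coefficients in the seven functions which appear in the definition of $\YY$, and $v\in L^2$ by Hardy's inequality. Each $F_\ell$ is therefore bounded on $\YY$. Similarly, after the term containing $S'$ has been integrated by parts, the pairing $\int r^2n\,\CC_\ell y\dd s$ is bounded for $(y,n)\in\YY\times\KK$.

\begin{lemma}\label{separation}\quad
\begin{itemize}
\item[(i)] In a polar sector $F(z)=2F_\ell(y)$, and $\CC z=2(\CC_\ell y)Y$ in $\R^3\setminus\{0\}$.
\item[(ii)] In an axial sector $F(z)=\frac12\lambda(\lambda-2)\int_0^\infty Nr^2(b-G')^2\dd s$.
\end{itemize}
\end{lemma}
{\bf Proof.} By density we may take $z\in C_0^\infty(\R^3\setminus\{0\})$. The fields $G\nabla Y$ and $G\nabla^\perp Y$ annihilate $N$, so that \eqref{gauge} allows us to assume that $G=0$.

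Consider a metric
$$
g=\alpha^2\mathrm ds^2+\e^{2\kappa}\Omega_{ab}(\mathrm d\theta^a+\beta^a\mathrm ds)(\mathrm d\theta^b+\beta^b\mathrm ds),
$$
where $\theta^a$ are coordinates on $S^2$. The spheres $s=\mbox{const}$ have unit normal $\nu=\alpha^{-1}(\partial_s-\beta)$, and
$$
H=\frac{2E}\alpha,\qquad|\mathrm{II}^\circ|_g^2=\frac{|(\nabla\beta)^\circ|^2}{\alpha^2},\qquad E:=\partial_s\kappa-\beta\cdot\nabla\kappa-\tfrac12\Div\beta .
$$
The Gauss equation and the formula for the variation of mean curvature give
\begin{equation}
R=2\e^{-2\kappa}(1-\Delta\kappa)-2\nu(H)-\tfrac32H^2-|\mathrm{II}^\circ|_g^2-2\alpha^{-1}\e^{-2\kappa}\Delta\alpha . \label{R}
\end{equation}
Multiply by $N$ and integrate. The last term contributes nothing because $N$ is constant on the spheres, and the second is integrated by parts using $\Div_g\nu=H$. One finds that the change in $\frac12\LL$ under a perturbation supported in a compact subset of $\R^3\setminus\{0\}$ is the integral over $(0,\infty)\times S^2$ of the change in
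\begin{align*}
&-N\alpha(1-\Delta\kappa)+N\alpha|\nabla\phi|^2+\alpha\e^{2\kappa}W(\phi,\Pi)\\
&\qquad+\frac{\e^{2\kappa}}\alpha\Big(N|\partial_s\phi-\beta\cdot\nabla\phi|^2-NE^2-2N'E+\tfrac12N|(\nabla\beta)^\circ|^2\Big).
\end{align*}

Since the star is a critical point of $\LL$, we may compute $F(z)$ along any curve with tangent $z$. In the polar case choose
$$
\alpha=1+\eps AY,\quad\kappa=\log r+\eps KY,\quad\beta=\eps b\nabla Y,\quad\phi=u+\eps vY,\quad\Pi=\ii P+\eps pY,
$$
so that
\begin{align*}
E&=r'/r+\eps(K'+B)Y-\eps^2bK|\nabla Y|^2,\\
\partial_s\phi-\beta\cdot\nabla\phi&=u'+\eps v'Y-\eps^2bv|\nabla Y|^2 .
\end{align*}
Integrate over $S^2$ using \eqref{Y} and $\lambda b=2B$. The terms $N\alpha\Delta\kappa$ and $N\alpha|\nabla\phi|^2$ yield the first integral in \eqref{Fl}, the term containing $(\nabla\beta)^\circ$ yields the second, and the others yield $F_0$. Linearising \eqref{R} and $\rho$ gives the formula for $\CC z$.

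In the axial case choose $\alpha=1$, $\kappa=\log r$ and $\beta=\eps b\nabla^\perp Y$. Then $E=r'/r$, and only the term containing $(\nabla\beta)^\circ$ changes.\qed

\subsection{Changes of gauge}

Let
$$
\YY_0=\{y\in\YY:B=0,\ \CC_0y=0\},\qquad\YY_\ell=\{y\in\YY:\CC_\ell y=0\},\quad\ell\ge1,
$$
the equations being understood in the sense of distributions on $(0,\infty)$. In accordance with \eqref{Lie} we define bounded maps $\gamma_\ell:\DD\to\YY$ and $\tilde\gamma:\KK\to\YY$ by
$$
\gamma_\ell(\xi)=\Big(\xi',\ \frac{r'\xi}r,\ \frac{\lambda\xi}{2r^2},\ \xi u',\ \ii\xi P'\Big),\qquad\tilde\gamma(\eta)=(0,-\eta,\eta',0,0).
$$

These changes of gauge leave the centre fixed. For $\ell=1$ we also need one which moves it. Let $\chi(s)$ be a smooth cut-off function equal to one near $s=0$, and put $\xi_0=\chi/X'$, $\eta_0=\chi/X$. When $Y$ has degree one, $\zeta_0=\xi_0Y\partial_s+\eta_0\nabla Y$ is $\chi$ times a constant vector field, and so belongs to $C_0^\infty(\R^3)$. Denote the profile of $L_{\zeta_0}z_*$ by $\tau_0\in\YY$, and set
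$$
\GG_1=\gamma_1(\DD)+\tilde\gamma(\KK)+\R\tau_0,\qquad\GG_\ell=\gamma_\ell(\DD),\quad\ell\ne1 .
$$

\begin{lemma}\label{null}
The space $\GG_\ell$ is contained in $\YY_\ell$, and $F_\ell(y,\gamma)=0$ for all $y\in\YY_\ell$ and $\gamma\in\GG_\ell$.
\end{lemma}
{\bf Proof.} By density it suffices to treat the profile $\gamma$ of $L_\zeta z_*$, where $\zeta=\xi Y\partial_s+\eta\nabla Y$ and either $\xi,\eta\in C_0^\infty(0,\infty)$ or $\zeta=\zeta_0$. Equation \eqref{gauge} and Lemma \ref{separation} show that $\CC_\ell\gamma=0$ and
$$2F_\ell(y,\gamma)=\int_0^\infty r^2\xi N'\,\CC_\ell y\dd s$$
for smooth $y$ with compact support in $(0,\infty)$ (and $B=0$ if $\ell=0$). Since $\xi N'\in\KK$, this formula extends by continuity to $y\in\YY_\ell$. Its right-hand side then vanishes because $C_0^\infty(0,\infty)$ is dense in $\KK$.\qed

When $A+K=0$ the constraint \eqref{Cl} is independent of $\ell$ and the form \eqref{Fl} increases with $\ell$. The next lemma shows that this gauge can be reached within the energy space.

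\begin{lemma}\label{fix}
Let $y\in\YY$.
\begin{itemize}
\item[(i)] There exists $\xi\in\DD$ such that $y+\gamma_\ell(\xi)$ satisfies $A+K=0$.
\item[(ii)] There exist $\xi\in\DD$ and $\eta\in\KK$ such that $y+\gamma_1(\xi)+\tilde\gamma(\eta)$ satisfies $A+K=0$ and $B=0$.
\end{itemize}
\end{lemma}
{\bf Proof.} (i) The equation $\xi'+r'\xi/r=-(A+K)$ is solved by $\xi=-r^{-1}\int_0^sr(A+K)$. Since $|\xi|/r\le Cs^{-1}\int_0^s|A+K|$, Hardy's inequality gives $\xi/r\in L^2$, and the equation gives $\xi'\in L^2$.

(ii) By part (i) we may assume that $A+K=0$. We then require
$$\eta=\xi'+\frac{r'}r\xi,\qquad\eta'+\frac\xi{r^2}=-B,$$
and eliminating $\eta$ yields
$$
(r\xi')'+q\xi=-rB,\qquad q=\frac{1-r'^2+rr''}r=\frac{1-\mu}r+\frac{\mu_r}2 .
$$
Note that $|q|\le C(1+s)^{-2}$. Consider the corresponding Volterra equation
$$
\xi(s)=-\int_0^s\frac1{r(t)}\int_0^t(rB+q\xi)(\tilde t)\dd\tilde t\dd t .
$$
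The term containing $B$ is $O(s^{1/2})$ because $rB\in L^2$. Furthermore
$$\int_{\tilde t}^s\frac{\dd t}{r(t)}\le C\log\frac s{\tilde t}\le C\Big(\frac s{\tilde t}\Big)^{1/2},$$
so that in terms of the unknown $s^{-1/2}\xi$ the kernel is bounded by the integrable function $C|q(\tilde t)|$. Successive approximation gives a solution with $|\xi|\le Cs^{1/2}$.

It follows that $q\xi\in L^2$. Applying Hardy's inequality twice, we find that $\xi'\in L^2$ and $\xi/r\in L^2$. Hence $\eta\in L^2$ and $r\eta'=-rB-\xi/r\in L^2$.\qed

\subsection{Comparison of the sectors}

Suppose from now on that the star is radially stable. In the radial sector $Q_1z$ is a non-zero multiple of
$$
\mathcal Q(y)=\int_0^\infty r^2\big(P\re v+u\im p+uP(A+2K)\big)\dd s,
$$
which is a bounded functional on $\YY$.

\begin{proposition}\label{l0}
Every $y\in\YY_0$ with $\mathcal Q(y)=0$ satisfies $F_0(y)\ge0$. Equality implies that $y\in\GG_0+\R(0,0,0,\ii u,-P)$.
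\end{proposition}
{\bf Proof.} We have $\mathcal Q(\gamma_0(\xi))=\int(r^2uP\xi)'\dd s=0$ for $\xi\in\DD$. Taking $\xi=-rK/r'\in\DD$ and using Lemma \ref{null}, we may assume that $K=0$. The first four terms in \eqref{C0} then sum to $2(rr'^2A)'/(r^2r')$, so that the equations $\CC_0y=0$ and $\mathcal Q(y)=0$ are \eqref{rad1} and \eqref{rad2}.

In view of \eqref{square}, the coefficient of $\eps^2$ in \eqref{F0} is
\begin{align*}
&Nr^2\big(|v'|^2+|p-\ii\omega v/N|^2\big)+r^2(NV'-\omega^2/N)(|v|^2+2uA\re v)\\
&\qquad+2Nr^2V''u^2(\re v)^2-2Nr^2u'A\re v'-(Nr'^2+2rr'N'-Nr^2u'^2)A^2 .
\end{align*}
By \eqref{static1} and \eqref{static2} the last bracket equals $N(1+r^2P^2-r^2V)$. Since $N\,\mathrm ds=\sigma\,\mathrm dr$ we obtain $F_0(y)=F_{\rm rad}(A,v,p)$, and the result is Definition \ref{radially stable}.\qed

\begin{proposition}\label{l1}
For each $\ell\ge1$ every $y\in\YY_\ell$ satisfies $F_\ell(y)\ge0$. Equality implies that $y\in\GG_\ell$.
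\end{proposition}
{\bf Proof.} We begin with $\ell=1$. Let $\YY^\dagger$ be the subspace of $\YY_1$ on which $A+K=0$ and $B=0$. Equations \eqref{Fl} and \eqref{Cl} show that $\YY^\dagger\subset\YY_0$ and
\begin{equation}
F_1(y)=F_0(y)+2\int_0^\infty N(|v|^2+K^2)\dd s,\qquad y\in\YY^\dagger. \label{compare}
\end{equation}

Applying Lemma \ref{fix}(ii) to $\tau_0$ produces an element $\tau\in\GG_1\cap\YY^\dagger$ with
$$A=(\xi_0+\xi)',\qquad v=(\xi_0+\xi)u'$$
for some $\xi\in\DD$. Its components $K$ and $v$ do not both vanish. Indeed, if $K\equiv0$ then $A\equiv0$, so that $\xi_0+\xi$ is constant; this constant is $\xi_0(0)\ne0$ by \eqref{growth}, and hence $v\not\equiv0$. Because $F_1(\tau)=0$, equation \eqref{compare} gives $F_0(\tau)<0$. It now follows from Proposition \ref{l0} that $\mathcal Q(\tau)\ne0$.

Given $y\in\YY_1$, we apply Lemma \ref{fix}(ii) and then add a multiple of $\tau$ to arrange that $y\in\YY^\dagger$ and $\mathcal Q(y)=0$. This changes $y$ by an element of $\GG_1$ and leaves $F_1(y)$ unaltered. Proposition \ref{l0} and \eqref{compare} show that $F_1(y)\ge0$. If equality holds then $A$, $K$, $B$ and $v$ vanish, whence $0=F_1(y)=\int Nr^2|p|^2\dd s$ and $y=0$.

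For $\ell\ge2$ we use Lemma \ref{fix}(i) to arrange that $A+K=0$. Then $y\in\YY_1$ and
$$
F_\ell(y)=F_1(y)+(\lambda-2)\int_0^\infty N\Big(|v|^2+K^2+\frac{r^2B^2}\lambda\Big)\dd s\ge0 .
$$
Equality again forces $A$, $K$, $B$ and $v$, and then $p$, to vanish.\qed

\noindent{\bf Proof of Theorem \ref{positive}.} Let $z\in\NN$ belong to a single sector. Lemma \ref{separation} and Propositions \ref{l0} and \ref{l1} show that $F(z)\ge0$.

Suppose that $F(z)=0$, and subtract a multiple of $(0,\ii u,-P)$ if $\ell=0$. We claim that $z=L_\zeta z_*$ in $\R^3\setminus\{0\}$ for a vector field $\zeta$ which is continuous there and satisfies $|\zeta|\le C(1+|x|^{1/2})$. In a polar sector this follows from the two propositions and \eqref{growth}. In an axial sector with $\ell\ge2$ we have $b=G'$ and take $\zeta=G\nabla^\perp Y$. In an axial sector with $\ell=1$ we take $\zeta=-(\int_s^\infty b)\nabla^\perp Y$, which satisfies the bound because $rb\in L^2$.

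Linearising the covariance of the Laplacian under diffeomorphisms gives
$$(\Gamma L_\zeta g_*)^i=\zeta(\Delta_{g_*}x^i)-\Delta_{g_*}(\zeta x^i)=-\Delta_{g_*}\zeta^i.$$
This identity is linear with smooth coefficients and so holds for distributions. Since $\Gamma h=0$, the Cartesian components $\zeta^i$ are harmonic in $\R^3\setminus\{0\}$, and Lemma \ref{coordinates}(ii) shows that they are constant. Thus $z\in\TT$.\qed

\section{Minimisation and its consequences}\label{minimisation}

\noindent{\bf Proof of Theorem \ref{main}.} Write $d=\dist(D,\OO)$ and suppose that $d<\min(1,\|z_*\|)$. The elements of $\OO$ all have norm $\|z_*\|$ and tend weakly to zero as $|x_0|\to\infty$, so that the infimum defining $d$ is attained. Translations and phase rotations preserve $M$, $Q$ and the class of $\Lambda$-admissible data sets. We may therefore assume that it is attained at $z_*$. In the notation \eqref{z} we then have
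$$d^2=\|z\|^2+\|k\|_{L^2}^2,\qquad z\perp\TT.$$
Corollary \ref{energy}, applied to $D$ and to the star, and Lemmata \ref{Taylor} and \ref{EF} give
\begin{equation}
16\pi\big(M-M_*-\omega(Q-Q_*)\big)=\int\fP(x,g,Jz)\dd x+\RR(z)+\int wa(g)|k|_g^2\vol_g+O(d^3). \label{expansion}
\end{equation}
Together with the estimate $Q-Q_*=O(d)$, this proves the upper bound in \eqref{coercive} for any $C_0$ and sufficiently large $C_1$.

If the lower bound fails for every choice of the constants, there are $\Lambda$-admissible data sets $D_n$, normalised as above, with $0<d_n\to0$ and
$$M_n-M_*-\omega(Q_n-Q_*)+n(Q_n-Q_*)^2\le d_n^2/n,$$
where $M_n$ and $Q_n$ are the energy and charge of $D_n$. Put $\hat z_n=z_n/d_n$ and $\hat k_n=k_n/d_n$, so that
\begin{equation}
\|\hat z_n\|^2+\|\hat k_n\|_{L^2}^2=1. \label{normalised}
\end{equation}
After passing to a subsequence we have $\hat z_n\rightharpoonup\hat z$ in $\XX$, with $\hat z\perp\TT$, and $g_n\to g_*$ almost everywhere. Equation \eqref{expansion} implies that
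\begin{equation}
\int\fP(x,g_n,J\hat z_n)\dd x+\RR(\hat z_n)+c\|\hat k_n\|_{L^2}^2+n\Big(\frac{Q_n-Q_*}{d_n}\Big)^2\le o(1). \label{limit}
\end{equation}
In particular $(Q_n-Q_*)/d_n\to0$. Dividing the estimates in Lemma \ref{side} by $d_n$, we conclude that $\hat z\in\NN$.

The coefficients of $\fP(x,g_n,\cdot)$ are uniformly bounded and converge almost everywhere. Their products with the fixed function $J\hat z$ therefore converge strongly in $L^2$. Writing $\hat z_n=\hat z+(\hat z_n-\hat z)$ and using \eqref{P}, one obtains
\begin{align*}
\int\fP(x,g_n,J\hat z_n)\dd x&=\int\fP(x,g_*,J\hat z)\dd x+\int\fP(x,g_n,J\hat z_n-J\hat z)\dd x+o(1)\\
&\ge\int\fP(x,g_*,J\hat z)\dd x+c\|\hat z_n-\hat z\|^2+o(1).
\end{align*}
(This is the step which requires $\fA$ to be positive at metrics far from $g_*$.) Since $\RR(\hat z_n)\to\RR(\hat z)$, inequality \eqref{limit} and Lemma \ref{EF} yield
$$
F(\hat z)+c\limsup_{n\to\infty}\big(\|\hat z_n-\hat z\|^2+\|\hat k_n\|_{L^2}^2\big)\le0 .
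$$
By Theorem \ref{positive} both terms vanish and $\hat z\in\TT$. Hence $\hat z=0$, so that $\hat z_n\to0$ and $\hat k_n\to0$, which contradicts \eqref{normalised}.\qed

\noindent{\bf Proof of Theorem \ref{stability}.} We may assume that $C_1\ge1$, and choose $C=C_1$, $\delta=\delta_0/(2C_1)$. The function $d(t)=\dist(D(t),\OO)$ is continuous, and the middle term in \eqref{coercive} is constant. At any time at which $d(t)<\delta_0$, Theorem \ref{main} gives
$$d(t)\le C_1d(0)<\tfrac12\delta_0.$$
By continuity $d(t)$ never reaches $\delta_0$, so that this estimate holds throughout $[0,T)$.\qed

\section*{Appendix: Proof of Proposition \ref{small}}

\subsection*{A.1\quad Existence}

Substitute $\varrho=\eps r$, $\omega^2=1-\eps^2$, $u=\eps^2f(\varrho)$, $\sigma=1-\eps^2\sigma_1(\varrho)$ and $\mu=1-\eps^2\mu_1(\varrho)$ into \eqref{static1}--\eqref{static3}. With the conditions $\mu(0)=1$ and $\sigma(\infty)=1$ the equations read
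\begin{gather*}
\sigma_1=\int_\varrho^\infty t\sigma\Big(\eps^2f_t^2+\frac{\omega^2f^2}{\sigma^2\mu^2}\Big)\dd t,\qquad
\mu_1=\frac1\varrho\int_0^\varrho t^2\Big(\eps^2\mu f_t^2+\frac{\omega^2f^2}{\sigma^2\mu}+\frac{V(\eps^4f^2)}{\eps^4}\Big)\dd t,\\
-\Delta f-\frac{(\sigma\mu)_\varrho}{\sigma\mu}f_\varrho+\frac1{\eps^2}\Big(\frac{V'(\eps^4f^2)}\mu-\frac{\omega^2}{\sigma^2\mu^2}\Big)f=0,
\end{gather*}
where $\Delta$ is the Euclidean Laplacian. The singularities at $\eps=0$ are removable. Radial functions satisfy
\begin{equation}
\sup_\varrho\big((1+\varrho)|f|+(\varrho^{1/2}+\varrho)|f_\varrho|\big)\le C\|f\|_{H^2},\qquad\int_0^\infty\varrho(f^2+f_\varrho^2)\dd\varrho\le C\|f\|_{H^2}^2. \label{radial}
\end{equation}
It follows that the three equations define a continuously differentiable map of $(\eps,\sigma_1,\mu_1,f)$, for small $\eps$ and bounded $(\sigma_1,\mu_1,f)\in W^{1,\infty}(0,\infty)^2\times H^2_{\rm rad}$, with values in $W^{1,\infty}(0,\infty)^2\times L^2_{\rm rad}$.

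At $\eps=0$ the first two equations give $\sigma_1$ and $\mu_1$ explicitly in terms of $f$, with $2\sigma_1+\mu_1=2(-\Delta)^{-1}f^2$. The third is $-\Delta f+(1-2\sigma_1-\mu_1)f=0$, that is \eqref{Choquard}. After elimination of $\sigma_1$ and $\mu_1$ the linearisation at $f_0$ is $L_+:H^2_{\rm rad}\to L^2_{\rm rad}$. This operator is a compact perturbation of $-\Delta+1$, and is invertible by Lemma \ref{LL}(ii). The implicit-function theorem provides solutions with $f_\eps\to f_0$.

Iterating the integrated equations shows that $f_\eps$, $\sigma$ and $\mu$ are smooth functions of $\varrho^2$, so that the solution is smooth at the centre. At infinity the third equation has the form $f_{\varrho\varrho}+o(1)f_\varrho-(1+o(1))f=0$, and $f_\eps\to0$. Hence $f_\eps$ and its derivative decay exponentially, and we have a boson star.

\subsection*{A.2\quad Radial stability}

We first recall why
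\begin{equation}
\langle L_\pm v,v\rangle\ge c\|v\|_{H^1}^2\qquad\mbox{for real radial $v$ with }\langle v,f_0\rangle=0, \label{Lpm}
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the inner product in $L^2(\R^3)$ (cf.\ Weinstein \cite{Weinstein}). Both operators are relatively compact perturbations of $-\Delta+1$, so that it suffices to prove strict positivity. For $L_-$ this holds because $f_0>0$ is its ground state.

Lemma \ref{LL}(i) shows that $L_+$ is non-negative on the orthogonal complement of $f_0$. A radial function $v\perp f_0$ with $\langle L_+v,v\rangle=0$ therefore satisfies $L_+v\in\R f_0$. Scaling gives $L_+(2f_0+\varrho\partial_\varrho f_0)=-2f_0$, so that $v$ is a multiple of $2f_0+\varrho\partial_\varrho f_0$ by Lemma \ref{LL}(ii). The inner product of this function with $f_0$ is $\frac12\|f_0\|_{L^2}^2\ne0$, and hence $v=0$.

Now let $(A,v,p)$ solve \eqref{rad1}, \eqref{rad2} in the class specified in Definition \ref{radially stable}. Regard its components as functions of $\varrho$ and write
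$$v=v_1+\ii v_2,\qquad p-\ii\omega v/N=\eps\tilde p,\qquad\mathfrak n^2=\|v\|_{H^1(\R^3)}^2+\|\tilde p\|_{L^2(\R^3)}^2 .$$
Adding a real multiple of $(0,\ii u,-P)$ does not affect \eqref{rad1} or \eqref{rad2}, and by \eqref{static3} it does not change $F_{\rm rad}$. We may thus assume that $\langle v_2,f_0\rangle=0$. In what follows $o(1)$ refers to the limit $\eps\downarrow0$ and is uniform in the perturbation.

Equation \eqref{rad1} becomes
$$
(\varrho\mu A)_\varrho+\eps^4\varrho^2\mu f_\varrho^2A=\varrho^2\Big(\eps^2\mu f_\varrho v_{1\varrho}+\Big(\frac{\omega^2}{N^2}+V'\Big)fv_1+\frac{\eps\omega}Nf\im\tilde p\Big),
$$
where $f=f_\eps$. It shows that $\varrho\mu A$ has a limit at zero, which vanishes because $A\in L^2(0,\infty)$. Integrating from zero and using \eqref{radial} and Hardy's inequality, we find that
$$
\|A-A_0\|_{L^2(0,\infty)}=o(1)\mathfrak n,\qquad A_0=\frac2\varrho\int_0^\varrho t^2f_0v_1\dd t=-2\varrho\,\partial_\varrho(-\Delta)^{-1}(f_0v_1).
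$$
Equation \eqref{rad2} then gives $\langle v_1,f_0\rangle=o(1)\mathfrak n$.

Finally, $\eps^{-2}(V'-\omega^2/N^2)\to1-2U_0$ uniformly. After scaling, the terms in \eqref{Frad} containing $uA$, $u_rA$, $V''$ or $r^2(P^2-V)$ contribute $O(\eps^2)\mathfrak n^2$ to $\eps F_{\rm rad}$. Since
$$4\pi\int_0^\infty A_0^2\dd\varrho=4\langle f_0v_1,(-\Delta)^{-1}(f_0v_1)\rangle,$$
we obtain
$$
4\pi\eps F_{\rm rad}(A,v,p)=\langle L_+v_1,v_1\rangle+\langle L_-v_2,v_2\rangle+\|\tilde p\|_{L^2(\R^3)}^2+o(1)\mathfrak n^2\ge c\,\mathfrak n^2
$$
for small $\eps$, by \eqref{Lpm}. If $\mathfrak n=0$ then $A=0$ as well. The star is therefore radially stable.\qed

\end{document}
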